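\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qed}{\hfill \ensuremath{\square}}
\newcommand{\pf}{\noindent {\sl Proof}. \ }
\newcommand{\p}{\partial}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Bc}{{\bf c}}
\newcommand{\Be}{{\bf e}}
\newcommand{\Bp}{{\bf p}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\By}{{\bf y}}
\newcommand{\BF}{{\bf F}}
\newcommand{\Ga}{\alpha}
\newcommand{\Gd}{\delta}
\newcommand{\Ge}{\epsilon}
\newcommand{\Gg}{\gamma}
\newcommand{\Gl}{\lambda}
\newcommand{\GO}{\Omega}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{A short proof of the convergence of the stress concentration factor, with the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

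\begin{abstract}
The strength of the stress singularity between two stiff inclusions at distance $\Ge$ is measured by the stress concentration factor. Kang, Lee and Yun proved that this factor tends to a flux of the solution for touching inclusions, with error $O(\Ge|\log\Ge|^{2m-1})$, if the inclusions are convex at the contact point and have contact of order $2m$. We give a short proof based on Green's identity and a comparison of two harmonic measures by the maximum principle. It needs no exponential decay in the narrow region and no gradient estimate that is uniform in $\Ge$. It also improves the error to $O(\Ge)$, which is optimal, and removes the assumptions on convexity and order of contact.
\end{abstract}

\noindent {\footnotesize {\bf AMS subject classifications.} 35J25, 31A15, 35B50}

\noindent {\footnotesize {\bf Key words.} stress concentration factor; perfect conductivity problem; touching inclusions; harmonic measure; maximum principle}

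%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When two stiff fibers in a composite nearly touch, the matrix between them can carry a very large stress. The shape of this singularity depends only on the fibers, while the applied load enters through a single number. Kang, Lee and Yun \cite{KLeeY} identified the limit of this number as the gap closes. We give a simpler proof of their theorem, which also yields the optimal rate of convergence.

The setting is that of \cite{KLeeY}. Write $\Bx=(x,y)$ and $\Be=(1,0)$. The disk with center $\Bx$ and radius $r$ is $B_r(\Bx)$, and $B_r:=B_r(0)$. Fix two bounded domains $D_1^0, D_2^0\subset\Rbb^2$ with $\mathcal{C}^{2,\Gg}$ boundaries, $\Gg>0$, which satisfy
\beq\label{geom}
D_1^0\subset\{x<0\},\qquad D_2^0\subset\{x>0\},\qquad \p D_1^0\cap\p D_2^0=\{0\}.
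\eeq
For $\Ge\ge0$ put
$$
D_1:=D_1^0,\qquad D_2:=D_2^0+\Ge\Be,\qquad \GO_\Ge:=\Rbb^2\setminus\overline{D_1\cup D_2}.
$$
The load is an entire harmonic function $h$. For $\Ge>0$, the anti-plane displacement $u_\Ge$ solves
\beq\label{ueq}
\begin{cases}
\Delta u_\Ge=0 &\mbox{in } \GO_\Ge,\\
u_\Ge \mbox{ is constant on } \p D_j \mbox{ and } \int_{\p D_j}\p_\nu u_\Ge\,ds=0, & j=1,2,\\
u_\Ge(\Bx)-h(\Bx)=O(|\Bx|^{-1}) &\mbox{as } |\Bx|\to\infty.
\end{cases}
\eeq
On $\p D_j$ the normal $\nu$ points out of $D_j$, and on a circle it points out of the disk. The same equations govern the potential outside two perfect conductors.

The study of $\nabla u_\Ge$ for small $\Ge$ was prompted by \cite{bab}. For strictly convex inclusions in the plane, the generic size of this gradient is $\Ge^{-1/2}$ \cite{AKLim, BLY, Y}; see \cite{DY} for a recent survey. The blow-up is described by the singular function $q_\Ge$, which is defined by
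\beq\label{qeq}
\begin{cases}
\Delta q_\Ge=0 &\mbox{in } \GO_\Ge,\\
q_\Ge \mbox{ is constant on } \p D_j \mbox{ and } \int_{\p D_j}\p_\nu q_\Ge\,ds=(-1)^j, & j=1,2,\\
q_\Ge(\Bx)=O(|\Bx|^{-1}) &\mbox{as } |\Bx|\to\infty.
\end{cases}
\eeq
Since $q_\Ge$ is not constant, its two boundary values differ by the maximum principle. We may therefore write
\beq\label{decom}
u_\Ge=\Ga_\Ge q_\Ge+r_\Ge,\qquad
\Ga_\Ge:=\frac{u_\Ge|_{\p D_2}-u_\Ge|_{\p D_1}}{q_\Ge|_{\p D_2}-q_\Ge|_{\p D_1}},
\eeq
where $r_\Ge$ takes one and the same value on $\p D_1$ and $\p D_2$. The term $\Ga_\Ge\nabla q_\Ge$ carries all of the blow-up \cite{ACKLY, KLY}, and $\Ga_\Ge$ is called the {\it stress concentration factor}.

For disks, the limit of $\Ga_\Ge$ was computed in \cite{KLY}. For general shapes it is expressed through the touching problem, which asks for a function $u_0$ and a constant $\Gl_0$ with
\beq\label{u0eq}
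\begin{cases}
\Delta u_0=0 \ \mbox{ in } \GO_0,\qquad u_0=\Gl_0 \ \mbox{ on } \p\GO_0,\\
u_0(\Bx)-h(\Bx)=O(|\Bx|^{-1}) \ \mbox{ as } |\Bx|\to\infty,\\
\int_{\GO_0}|\nabla(u_0-h)|^2\,dA<\infty.
\end{cases}
\eeq
Boundary values are taken continuously; Remark \ref{rem:weak} shows that nothing changes if this is not required at the origin. Set
\beq\label{a0}
\Ga_0:=\int_{\p D_1^0}\p_\nu u_0\,ds.
\eeq
The main result of \cite{KLeeY} (Theorem 1.1 of the arXiv version) states that
\beq\label{old}
\Ga_\Ge=\Ga_0+O\left(\Ge|\log\Ge|^{2m-1}\right)
\eeq
if the inclusions are convex at the origin and have contact of order $2m$ there. It has been used for numerical computation in \cite{LLW}. Its proof rests on two exponential decay theorems in the narrow region, one for $\nabla u_0$ and one for $\nabla r_\Ge$. They are obtained by conformal mappings and Fourier series, and are then combined with uniform bounds from \cite{ACKLY}.

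There is a parallel theory in bounded domains. Bao, Li and Yin \cite{BLY} expressed the blow-up coefficient through the harmonic measures of the inclusions and passed to the touching limit. Gorb and Novikov \cite{GN} introduced the analogue of \eqref{a0} for the $p$-Laplacian; see also \cite{DYZ}. Convergence rates for related, differently normalized factors were obtained by Li, Li and Yang \cite{LLY}, Li \cite{Li}, and Miao and Zhao \cite{MZ}. These rates also come from gradient estimates in the narrow region, under assumptions on its shape.

We prove the following theorem, which contains \eqref{old}.

\begin{thm}\label{main}
Let $D_1^0$ and $D_2^0$ be bounded $\mathcal{C}^{2,\Gg}$ domains satisfying \eqref{geom}. Then \eqref{u0eq} has a unique solution, the integral \eqref{a0} converges absolutely, and
\beq\label{rate}
\Ga_\Ge=\Ga_0+O(\Ge)\quad\mbox{as } \Ge\to0.
\eeq
\end{thm}

No convexity is assumed, and the contact may be of infinite order. The error $O(\Ge)$ cannot be improved, even for two disks.

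The idea is to compare the harmonic measures of $\p D_1$ in place of $r_\Ge$ and $u_0$. Let $v_\Ge$ be the bounded harmonic function in $\GO_\Ge$ which is $1$ on $\p D_1$ and $0$ on $\p D_2$. Green's identity gives, on a fixed large circle,
\beq\label{recip}
\Ga_\Ge=\int_{\p B_R}\left(v_\Ge\,\p_\nu h-h\,\p_\nu v_\Ge\right)ds
\eeq
for all small $\Ge\ge0$. The maximum principle gives
\beq\label{sandwich}
v_0(\Bx)-L\Ge\le v_\Ge(\Bx)\le v_0(\Bx-\Ge\Be)+L\Ge
\eeq
with a fixed constant $L$, and \eqref{rate} follows at once. In the narrow region the difference $v_\Ge-v_0$ is not small. However, each of the two comparisons in \eqref{sandwich} has the favorable sign on the boundary of that region, so no estimate is needed there.

Several ingredients have precedents. For $\Ge>0$, \eqref{recip} is a form of Yun's formula for the potential difference \cite{Y}. The function $v_0$, and the transfer of fluxes to an outer boundary, appear in \cite{BLY, LLY}. The maximum principle on $\GO_0\cap\GO_\Ge$ is applied in \cite{KLeeY} to $r_\Ge-u_0$, and comparison with a translate is familiar from the sliding method \cite{BN}. To our knowledge, the new step is the use of the one-sided inequalities \eqref{sandwich} in this problem.

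Section \ref{sec:touch} treats the touching problem, and section \ref{sec:comp} proves \eqref{sandwich}. In section \ref{sec:proof} we derive \eqref{recip} and Theorem \ref{main}. Section \ref{sec:opt} shows that the rate is optimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The solution for touching inclusions}\label{sec:touch}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The only outside results we use are the following classical facts; see \cite[Chapter 2 and Lemma 6.18]{GT}. The first two reduce to the case of bounded sets by an inversion, since an isolated singularity of a bounded harmonic function is removable.

\begin{itemize}
\item[(H1)] Let $f$ be bounded and harmonic in $G=\Rbb^2\setminus K$, where $K$ is compact with nonempty interior. Then $f=f(\infty)+O(|\Bx|^{-1})$ and $\nabla f=O(|\Bx|^{-2})$ at infinity. If $\limsup f\le M$ at every point of $\p G$, then $f\le M$ in $G$.

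\item[(H2)] Let $\Ge\ge0$ and let $\varphi$ be a bounded function on $\p\GO_\Ge$. Perron's method gives a harmonic function $f$ in $\GO_\Ge$, with $\inf\varphi\le f\le\sup\varphi$, which tends to $\varphi(\Bp)$ at every point $\Bp$ where $\varphi$ is continuous. Here every boundary point, including the origin, is regular because it lies on the boundary of a disk contained in an inclusion.

\item[(H3)] A harmonic function which is continuous up to an open $\mathcal{C}^{2,\Gg}$ boundary arc and constant on it is $\mathcal{C}^2$ up to that arc.

\item[(H4)] If $f$ is harmonic in $B_r(\Bx)$, then $|\nabla f(\Bx)|\le 2r^{-1}\sup_{B_r(\Bx)}|f|$.
\end{itemize}

Let $d(\Bx):=\mbox{dist}(\Bx,\p\GO_0)$. Since the boundaries are $\mathcal{C}^2$, there is $a>0$ such that each point of $\p D_j^0$ lies on the boundary of a disk of radius $a$ contained in $D_j^0$. The next theorem is a standard barrier estimate, and it is all we need to know about $u_0$.

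\begin{thm}\label{touch}
Problem \eqref{u0eq} has a unique solution. There is a constant $C$ such that
\beq\label{lip}
|u_0(\Bx)-\Gl_0|\le C\,d(\Bx)\quad\mbox{and}\quad|\nabla u_0(\Bx)|\le C
\eeq
for all $\Bx\in\GO_0$ with $d(\Bx)<a/2$.
\end{thm}

\pf
Take $f$ from (H2) with $\varphi=-h$, and put $u_0:=h+f-f(\infty)$ and $\Gl_0:=-f(\infty)$. The first two lines of \eqref{u0eq} then hold. The difference of two solutions is bounded and is constant on $\p\GO_0$. By (H1) it is constant, and it vanishes at infinity. This proves uniqueness.

Let $w_0:=u_0-\Gl_0$, and let $M$ be the maximum of $|w_0|$ on $\overline{\GO_0}\cap\{d\le a\}$. Given $\Bx\in\GO_0$ with $d(\Bx)<a$, choose a disk $B_a(\Bc)$ inside an inclusion whose boundary passes through a point of $\p\GO_0$ nearest to $\Bx$. Then
$$
|w_0(\By)|\le M\log_2\frac{|\By-\Bc|}{a}
$$
on the boundary of $\GO_0\cap B_{2a}(\Bc)$. Indeed, the left side vanishes on $\p\GO_0$, and the right side equals $M$ on $\p B_{2a}(\Bc)$. By the maximum principle the inequality holds inside as well. Since $|\Bx-\Bc|\le a+d(\Bx)$, we get $|w_0(\Bx)|\le 2Ma^{-1}d(\Bx)$.

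If $d(\Bx)<a/2$, this bound gives $|w_0|\le 4Ma^{-1}d(\Bx)$ on $B_{d(\Bx)}(\Bx)$. Hence $|\nabla w_0(\Bx)|\le 8M/a$ by (H4), which proves \eqref{lip}. The energy condition in \eqref{u0eq} follows from \eqref{lip} and the decay of $\nabla f$.
\qed

\medskip

In particular, $\p_\nu u_0$ is bounded on $\p D_1^0\setminus\{0\}$, so the integral \eqref{a0} converges absolutely.

\begin{rem}\label{rem:weak}
{\rm Suppose that $(u,\Gl)$ satisfies \eqref{u0eq}, with no boundary condition imposed at the origin. Then $g:=u-\Gl-w_0$ has finite energy and vanishes on $\p\GO_0\setminus\{0\}$. Let $\mu(\rho)$ be the supremum of $|g|$ on $\GO_0\cap\p B_\rho$. For small $\rho$, integration along the arcs of this set gives $\mu(\rho)^2\le2\pi\rho\int_{\GO_0\cap\p B_\rho}|\nabla g|^2ds$. Thus $\mu(\rho)^2/\rho$ is integrable near $0$, and $\mu(\rho_k)\to0$ for some $\rho_k\to0$. Applying (H1) in $\GO_0\setminus\overline{B_{\rho_k}}$, we find $g=0$, and so $u=u_0$.}
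\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The behavior of $v_\Ge$ away from the inclusions}\label{sec:comp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $\Ge\ge0$, let $v_\Ge$ be given by (H2) with $\varphi=1$ on $\p D_1$ and $\varphi=0$ on the rest of $\p\GO_\Ge$. Then $0\le v_\Ge\le1$. Extend $v_\Ge$ by $1$ on $\overline{D_1}$ and by $0$ on $\overline{D_2}$, leaving $v_0$ undefined at the origin. For $\Ge>0$ the extension is continuous in $\Rbb^2$. By (H3), $v_0$ is locally Lipschitz in $\Rbb^2\setminus\{0\}$.

Fix $R\ge3$ with $\overline{D_1^0\cup D_2^0}\subset B_{R-2}$. This section is devoted to the following estimate.

\begin{thm}\label{far}
There are constants $\Gd\in(0,1)$ and $L$, depending only on $D_1^0$ and $D_2^0$, such that
$$
|v_\Ge(\Bx)-v_0(\Bx)|\le2L\Ge\quad\mbox{for } |\Bx|>R-1 \mbox{ and } 0<\Ge<\Gd.
$$
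\end{thm}

We first choose the constants. By \eqref{geom}, both boundaries are tangent to the $y$-axis at the origin. So there is $\Gd\in(0,1)$ such that, inside $B_{3\Gd}$, the domains $D_1^0$ and $D_2^0$ have the form $\{x<x_1(y)\}$ and $\{x>x_2(y)\}$. For $0<\Ge<\Gd$ it follows that
\beq\label{slide}
\left(\overline{D_1^0}\cap B_{2\Gd}\right)-\Ge\Be\subset D_1^0,\qquad
\left(\overline{D_2^0}\cap B_{2\Gd}\right)+\Ge\Be\subset D_2^0.
\eeq
Let $L$ be the supremum of $|\nabla v_0|$ on $\GO_0\setminus B_\Gd$, which is finite by (H1) and (H3). Integrating along a horizontal segment, we have
\beq\label{vlip}
|v_0(\Bx\pm\Ge\Be)-v_0(\Bx)|\le L\Ge\quad\mbox{for } |\Bx|\ge2\Gd \mbox{ and } 0<\Ge<\Gd.
\eeq

\begin{lem}\label{key}
For $0<\Ge<\Gd$,
\begin{align}
v_0(\Bx)&\le v_\Ge(\Bx)+L\Ge, && \Bx\in\GO_0\cap\GO_\Ge, \label{lower}\\
v_\Ge(\Bx+\Ge\Be)&\le v_0(\Bx)+L\Ge, && \Bx\in\GO_0\cap(\GO_\Ge-\Ge\Be). \label{upper}
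\end{align}
\end{lem}

For $|\Bx|>R-1$, apply \eqref{lower} at $\Bx$ and \eqref{upper} at $\Bx-\Ge\Be$. This gives \eqref{sandwich}, and Theorem \ref{far} then follows from \eqref{vlip}. It remains to prove the lemma.

\medskip

\noindent{\sl Proof of Lemma \ref{key}}. \
The function $v_0-v_\Ge$ is bounded and harmonic in $\GO_0\cap\GO_\Ge$. By (H1), it suffices for \eqref{lower} to show that its upper limit at each boundary point $\Bp$ of this set is at most $L\Ge$. There are three cases.
\begin{itemize}
\item[(i)] $\Bp\in\overline{D_1^0}$, which includes the origin. Then $v_\Ge(\Bp)=1$, while $v_0\le1$ everywhere.

\item[(ii)] $\Bp\in\overline{D_2^0}\setminus\{0\}$. Then $v_0(\Bp)=0$, while $v_\Ge\ge0$ everywhere.

\item[(iii)] $\Bp=\Bp'+\Ge\Be$, where $\Bp'\in\overline{D_2^0}$ and $\Bp\notin\overline{D_2^0}$. Then $|\Bp'|\ge2\Gd$ by \eqref{slide}. Hence \eqref{vlip} gives $v_0(\Bp)\le v_0(\Bp')+L\Ge=L\Ge$, and again $v_\Ge\ge0$.
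\end{itemize}
This proves \eqref{lower}.

Now interchange the two inclusions and replace $\Be$ by $-\Be$, so that $D_2^0$ stays fixed and $D_1^0$ moves to $D_1^0-\Ge\Be$. The roles of $v_0$ and $v_\Ge$ are taken by $1-v_0$ and $1-v_\Ge(\cdot+\Ge\Be)$, while \eqref{slide} and \eqref{vlip} are unchanged. The same argument gives $1-v_0(\Bx)\le1-v_\Ge(\Bx+\Ge\Be)+L\Ge$, which is \eqref{upper}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{main}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The assertions about $u_0$ were proved in section \ref{sec:touch}. We now establish \eqref{recip} for $0\le\Ge<\Gd$.

Put $w_\Ge:=r_\Ge-r_\Ge|_{\p D_1}$ for $\Ge>0$, and recall that $w_0=u_0-\Gl_0$. In both cases $w_\Ge$ is harmonic in $\GO_\Ge$ and vanishes on $\p\GO_\Ge$, and $f_\Ge:=w_\Ge-h$ is bounded. Moreover,
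$$
\Ga_\Ge=\int_{\p D_1}\p_\nu w_\Ge\,ds.
$$
For $\Ge=0$ this is the definition \eqref{a0}. For $\Ge>0$ it follows by taking the flux of \eqref{decom} through $\p D_1$.

The field
$$
\BF:=v_\Ge\nabla w_\Ge-w_\Ge\nabla v_\Ge
$$
is divergence free in $\GO_\Ge$. By (H3) it is $\mathcal{C}^1$ up to the boundary, except at the origin when $\Ge=0$. It equals $\nabla w_\Ge$ on $\p D_1$ and vanishes on $\p D_2$. For $\Ge>0$, the divergence theorem in $\GO_\Ge\cap B_R$ therefore gives
\beq\label{flux}
\Ga_\Ge=\int_{\p B_R}\BF\cdot\nu\,ds.
\eeq

For $\Ge=0$, remove a small disk $B_\rho$, whose boundary crosses $\p D_1^0$ and $\p D_2^0$ transversally. The divergence theorem gives
$$
\int_{\p D_1^0\setminus B_\rho}\p_\nu w_0\,ds+\int_{\GO_0\cap\p B_\rho}\BF\cdot\nu\,ds=\int_{\p B_R}\BF\cdot\nu\,ds.
$$
Since $0\le v_0\le1$, (H4) yields $|\nabla v_0|\le2/d$. Together with \eqref{lip}, this shows that $|\BF|\le3C$ near the origin. The second integral is thus $O(\rho)$, and letting $\rho\to0$ we obtain \eqref{flux} for $\Ge=0$.

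Next substitute $w_\Ge=h+f_\Ge$ in \eqref{flux}. The field $v_\Ge\nabla f_\Ge-f_\Ge\nabla v_\Ge$ is divergence free outside $B_{R-1}$, and it is $O(|\Bx|^{-2})$ by (H1). Its flux through $\p B_R$ is therefore zero, and what remains is \eqref{recip}.

Finally, Theorem \ref{far} and (H4) with $r=1$ give $|v_\Ge-v_0|\le2L\Ge$ and $|\nabla(v_\Ge-v_0)|\le4L\Ge$ on $\p B_R$. Subtracting \eqref{recip} at $0$ from \eqref{recip} at $\Ge$, we conclude that
$$
|\Ga_\Ge-\Ga_0|\le4L\Ge\int_{\p B_R}\left(|h|+|\nabla h|\right)ds,\qquad 0<\Ge<\Gd.
$$
This proves \eqref{rate}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimality of the rate}\label{sec:opt}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $D_1^0=B_1(-\Be)$, $D_2^0=B_1(\Be)$ and $h(x,y)=x$. Define $t>0$ by $\cosh t=1+\Ge/2$, and let $\Bp_j:=\left(\Ge/2+(-1)^j\sinh t\right)\Be$. The ratio $|\Bx-\Bp_2|/|\Bx-\Bp_1|$ equals $e^{t}$ on $\p D_1$ and $e^{-t}$ on $\p D_2$. Hence
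$$
v_\Ge(\Bx)=\frac12+\frac1{2t}\log\frac{|\Bx-\Bp_2|}{|\Bx-\Bp_1|}
=\frac12-\frac{\sinh t}{t}\,\frac{x}{|\Bx|^2}+O(|\Bx|^{-2}).
$$
On $\p B_R$ only the term in $x/|\Bx|^2$ contributes to \eqref{recip}, by the orthogonality of Fourier modes. Since $t^2=\Ge+O(\Ge^2)$, we find
$$
\Ga_\Ge=-2\pi\,\frac{\sinh t}{t}=-2\pi-\frac{\pi}{3}\,\Ge+O(\Ge^2).
$$
Thus $\Ga_0=-2\pi$, and $O(\Ge)$ in Theorem \ref{main} cannot be replaced by $o(\Ge)$.

\begin{thebibliography}{99}

\bibitem{ACKLY} H. Ammari, G. Ciraolo, H. Kang, H. Lee and K. Yun, Spectral analysis of the Neumann-Poincar\'e operator and characterization of the stress concentration in anti-plane elasticity, Arch. Ration. Mech. Anal. 208 (2013), 275--304.

\bibitem{AKLim} H. Ammari, H. Kang and M. Lim, Gradient estimates for solutions to the conductivity problem, Math. Ann. 332 (2005), 277--286.

\bibitem{bab} I. Babu\v{s}ka, B. Andersson, P. Smith and K. Levin, Damage analysis of fiber composites. I. Statistical analysis on fiber scale, Comput. Methods Appl. Mech. Engrg. 172 (1999), 27--77.

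\bibitem{BLY} E.S. Bao, Y.Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

\bibitem{BN} H. Berestycki and L. Nirenberg, On the method of moving planes and the sliding method, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{DY} H. Dong and Z. Yang, Recent developments on elliptic equations from composites, arXiv:2604.03584.

\bibitem{DYZ} H. Dong, Z. Yang and H. Zhu, Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian, arXiv:2311.11541.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\sl Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GN} Y. Gorb and A. Novikov, Blow-up of solutions to a $p$-Laplace equation, Multiscale Model. Simul. 10 (2012), 727--743.

\bibitem{KLeeY} H. Kang, H. Lee and K. Yun, Optimal estimates and asymptotics for the stress concentration between closely located stiff inclusions, Math. Ann. 363 (2015), 1281--1306; arXiv:1312.0197.

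\bibitem{KLY} H. Kang, M. Lim and K. Yun, Asymptotics and computation of the solution to the conductivity equation in the presence of adjacent inclusions with extreme conductivities, J. Math. Pures Appl. 99 (2013), 234--249.

\bibitem{Li} H. Li, Asymptotics for the electric field concentration in the perfect conductivity problem, arXiv:2004.06850.

\bibitem{LLY} H. Li, Y.Y. Li and Z. Yang, Asymptotics of the gradient of solutions to the perfect conductivity problem, arXiv:1811.03468.

\bibitem{LLW} X. Li, S. Lin and H. Wang, A fast and efficient numerical method for computing the stress concentration between closely located stiff inclusions of general shapes, arXiv:2312.00630.

\bibitem{MZ} C. Miao and Z. Zhao, Stress concentration factors for the Lam\'e system arising from composites, arXiv:2109.04271.

\bibitem{Y} K. Yun, Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape, SIAM J. Appl. Math. 67 (2007), 714--730.

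\end{thebibliography}

\end{document}
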